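# Excess Modes Limit the Scattering of Vibrations in Doped Solids

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive exact inequalities between the excess modes and the scattering produced by heavy atoms, rattlers and weakened bonds in a harmonic solid. The host may be crystalline or amorphous, and the dopants may have any concentration and any spatial correlations. The thermally averaged amplitude of the host vibrations cannot fall by half in a time shorter than $\hbar C_0/[4k_BT(\Delta C+2\Delta S)]$, where $\Delta C$ and $\Delta S$ are the excess specific heat and entropy. When the relative excess is small, the linewidth obeys $\Gamma\le1.449\,\Delta N/g$, where $\Delta N$ is the excess number of modes below the frequency considered and $g$ is the density of states. This constant is optimal. A lower bound on the Allen-Feldman thermal conductivity follows. For such dopants the link between the two anomalies runs one way: scattering requires excess modes, but excess modes need not scatter.

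## I. Introduction

Most glasses have a bump in $C/T^3$ and a plateau in the thermal conductivity $k$ at similar temperatures [1]. Soft-potential models [2] and heterogeneous elasticity theory [3] give the two a common cause. In the latter, Schirmacher, Ruocco and Scopigno found the excess density of states to be proportional to the sound attenuation [4]. Their relation uses the self-consistent Born approximation. Its generality has been disputed [5], and the connection is still studied mainly through particular models and simulations [6].

Doped amorphous silicon offers a direct test. Zink, Islam, Smith and Hellman found that Y enlarges the $C/T^3$ bump of $a$-Si, and that Y or Gd lowers $k$ about threefold, yet no plateau appears [7]. They concluded that bump and plateau need not share a mechanism. They attributed the excess modes to rattling dopants, as in filled skutterudites [8], or to softened cages, and the scattering to both the dopants and a columnar microstructure. Their example does not show whether the two effects constrain each other at all.

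For an isolated defect, the same phase shifts fix both the excess modes and the cross section [9]. At finite concentration, linewidths are obtained from the coherent potential approximation, its cluster extensions, or supercell calculations [10]. We know of no earlier exact bound on the linewidth in terms of the excess modes at finite concentration.

In this paper we prove such a bound, resolved in frequency and with the best constant. We then convert it to bounds on phonon decay and on $k$ in terms of measured specific heats. The argument builds on the Margolus-Levitin speed limit [11], on Chau's cosine inequality and eigenphase metric [12], and on the idea that errors in Ritz values control errors in Ritz vectors [13]. Unlike the usual Ritz estimates, ours needs no spectral gap.

## II. Model

Both solids are finite, stable and harmonic. Doping may change masses and force constants and add atoms. Host sites keep their positions. We make two assumptions:

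1. No host site becomes lighter.
2. For every displacement of the host sites, the elastic energy after the added atoms relax is no larger than in the host.

These cover both mechanisms proposed in Ref. 7, in their harmonic form.

Let $\Omega_0^2$ and $\Omega^2$ be the positive definite dynamical matrices of the host and the doped solid. The host has modes $e_j$ with frequencies $\nu_1\le\nu_2\le\dots$, and the doped solid has frequencies $\omega_1\le\omega_2\le\dots$. In mass-weighted coordinates, let $P$ extend a host displacement by relaxing the added atoms. Let $R$ restrict a displacement to the host sites; it is diagonal, with entries $(m_{\rm host}/m_{\rm doped})^{1/2}$. The assumptions give

$$RP=1,\qquad \|R\|\le1,\qquad P^T\Omega^2P\le\Omega_0^2. \tag{1}$$

We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert-Schmidt norms, and $H_+$ for the positive part of $H$. Standard matrix inequalities are taken from Ref. 14.

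To follow a host vibration in the doped solid, we orthonormalize the extended modes:

$$\Xi=(\Omega_0^{-1}P^TP\,\Omega_0^{-1})^{-1/2},\qquad Z=P\,\Omega_0^{-1}\Xi .$$

Then $Z^TZ=1$. If only force constants change, $Z=1$. Since $P^TP\ge1$, Eq. (1) gives $(Z^T\Omega Z)^2\le Z^T\Omega^2Z\le\Xi^2\le\Omega_0^2$. The square root is operator monotone, so

$$Z^T\Omega Z\le\Xi\le\Omega_0. \tag{2}$$

Hence every shift $s_j=\nu_j-\omega_j$ is nonnegative. We set $\nu_j=\infty$ for surplus indices. The excess number of modes below $\omega$ is $\Delta N(\omega)=\#\{j:\omega_j\le\omega<\nu_j\}$.

Put $\beta=\hbar/k_BT$, $x=\beta\omega$ and $c(x)=(x/2)^2/\sinh^2(x/2)$. The host heat capacity is $C_0=k_B\sum_j c(\beta\nu_j)$. The excess heat capacity and entropy are

$$\Delta C=k_B\beta\!\int\!\Delta N\,(-c')\,d\omega,\qquad \Delta S=k_B\beta\!\int\!\Delta N\,\frac cx\,d\omega .$$

We define a relative excess and a rate,

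$$\epsilon=\frac{\Delta C+2\Delta S}{C_0},\qquad \gamma=\frac{k_BT}{\hbar}\,\epsilon. \tag{3}$$

Both are measurable, since $\Delta S=\int_0^T\Delta C\,dT'/T'$. The identity $-c'+2c/x=c\coth(x/2)$ implies $0\le-c'\le c$ and

$$\int\Delta N\,c\,d\omega\le\gamma\,C_0/k_B. \tag{4}$$

The survival amplitude of host mode $j$ is

$$F_j(t)=e_j^TZ^Te^{-i\Omega t}Z\,e_j .$$

Its Fourier transform is the line shape. Replacing $Z$ by $R^T$ and taking the real part gives the normalized velocity autocorrelation of the host normal coordinate.

This replacement has little effect when $\epsilon$ is small. Both $\|(Z-R^T)e_j\|^2$ and $\|(RZ-1)e_j\|^2$ are at most $2-2(RZ)_{jj}=2(\nu_j-\Xi_{jj})/\nu_j$. Equation (2) and Ky Fan's principle give $\sum_{j\le m}(\nu_j-\Xi_{jj})\le\sum_{j\le m}s_j$ for every $m$. Summation by parts with the decreasing weights $c(\beta\nu_j)/\nu_j$ then gives

$$\sum_jc(\beta\nu_j)\,[2-2(RZ)_{jj}]\le2\Delta S/k_B. \tag{5}$$

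## III. Results and Discussion

### A. Decay in a frequency window

For $t\ge0$ and $0\le\lambda_1<\lambda_2$, define

$$L=\sum_{\lambda_1<\nu_j<\lambda_2}\big[1-\mathrm{Re}\,e^{i\nu_jt}F_j(t)\big],\qquad D=\int_{\lambda_1}^{\lambda_2}\Delta N\,d\omega .$$

The sum $L$ is an upper bound on the total loss of amplitude, $\sum(1-|F_j|)$. Let $a=\max_{y>0}(1-\cos y)/y=0.7246\ldots$, attained at $y=2.331$. Our main result is

$$\boxed{\;\sqrt L\le\sqrt{a\,D\,t}+4\sqrt{\rho_1}+2\sqrt{\rho_2}\;} \tag{6}$$

where the edge terms are independent of time:

$$\rho_1=\Delta N(\lambda_1)+\!\!\sum_{\lambda_1<\omega_j<\lambda_2}\!\frac{s_j}{s_j+2(\omega_j-\lambda_1)},\qquad \rho_2=\sum_{\nu_j<\lambda_2}\frac{s_j}{s_j+2(\lambda_2-\nu_j)}.$$

A term with $s_j=\infty$ counts as 1. For $\lambda_1=0$ the $\rho_1$ term can be dropped, and we also have

$$L\le2Dt. \tag{7}$$

Both inequalities follow from one lemma.

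**Lemma.** Let $H$ and $H_0$ be real symmetric, and let $Z$ be an isometry with $Z^THZ\ge H_0>0$. Let $h_j$ and $h_j^0$ be their eigenvalues in decreasing order. Put $A=H_+$ and $D=\mathrm{Tr}A-\mathrm{Tr}H_0$. There is an isometry $Q$ into the support of $A$ such that $A_0=QH_0Q^T\le A$ and, for all real $t$,

- (i) $\|Z-Q\|_2^2\le2\sum_{j\le\dim H_0}(h_j-h_j^0)/(h_j+h_j^0)$;
- (ii) $\|e^{iHt}Q-Qe^{iH_0t}\|_2^2\le2aD|t|$;
- (iii) $\|Z^Te^{iHt}Z-e^{iH_0t}\|_1\le2D|t|$.

*Proof.* Take $t\ge0$; negative times follow by complex conjugation. Put $Y=A^{1/2}Z$, $B=Y^TY\ge H_0$ and $Q=YB^{-1/2}$. Then $Q^TQ=1$ and

$$A_0\le QBQ^T=YY^T=:A_1\le A .$$

(i) Take inverses on the support of $A$. Since $B^{1/2}\ge H_0^{1/2}$, the trace rearrangement inequality gives

$$\mathrm{Tr}\,Q^TZ=\mathrm{Tr}\,A^{-1/2}QB^{1/2}Q^T\ge\mathrm{Tr}\,A^{-1/2}QH_0^{1/2}Q^T\ge\sum_j(h_j^0/h_j)^{1/2}.$$

Now use $\|Z-Q\|_2^2=2\,\mathrm{Tr}(1-Q^TZ)$ and $1-(h^0/h)^{1/2}\le(h-h^0)/(h+h^0)$.

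(ii) The unitary $G=e^{-iA_0t}e^{iAt}$ obeys $\dot G=iWG$, with $W=e^{-iA_0t}(A-A_0)e^{iA_0t}\ge0$ and $\mathrm{Tr}W=D$. Its eigenphases $\vartheta_l$ and eigenvectors $u_l$ can be chosen analytic in $t$ [15]. Then $\vartheta_l(0)=0$ and $\dot\vartheta_l=u_l^\dagger Wu_l\ge0$. The phases are therefore nonnegative and sum to $Dt$, so

$$\|e^{iAt}-e^{iA_0t}\|_2^2=2\sum_l(1-\cos\vartheta_l)\le2aDt.$$

Multiply the difference on the right by $Q$, and use $e^{iAt}Q=e^{iHt}Q$ and $e^{iA_0t}Q=Qe^{iH_0t}$.

(iii) Write $H=A-H_-$, $D_1=\mathrm{Tr}(A-A_1)$ and $D_2=\mathrm{Tr}(B-H_0)$. Then $D=D_1+D_2$ and $Z^TH_-Z\le B-H_0$. Because $e^{iHt}-e^{iAt}=e^{-iH_-t}-1$,

$$\|Z^T(e^{iHt}-e^{iAt})Z\|_1\le t\,\mathrm{Tr}\,Z^TH_-Z\le tD_2 .$$

Duhamel's formula gives $\|e^{iBt}-e^{iH_0t}\|_1\le tD_2$.

It remains to compare $Z^Te^{iAt}Z$ with $e^{iBt}$. Let $p(y)=(e^{iyt}-1)/y$, so that $|p|\le t$, and let $K=p(A)-p(A_1)$. Then $Z^Te^{iAt}Z-e^{iBt}=Y^TKY$. The arithmetic-geometric mean inequality [16] states that

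$$2\|Y^TKY\|_1\le\|A_1K+KA_1\|_1 .$$

Here $A_1K=e^{iAt}-e^{iA_1t}-(A-A_1)p(A)$ has trace norm at most $2tD_1$, and so does its transpose $KA_1$. The three errors sum to at most $2tD$. ∎

To prove Eqs. (6) and (7), apply the lemma with $H=\lambda_2-\Omega$, and with $H_0=\lambda_2-\Omega_0$ restricted to the host modes below $\lambda_2$. Equation (2) supplies the hypothesis, and $\mathrm{Tr}A-\mathrm{Tr}H_0=\int_0^{\lambda_2}\Delta N\,d\omega$. The moduli of the diagonal elements of a matrix sum to at most its trace norm, so (iii) gives Eq. (7).

Let $\Pi$ project on the host modes in the window. Then $2L=\|(e^{iHt}Z-Ze^{iH_0t})\Pi\|_2^2$. Replacing $Z$ by $Q$ and using (i),

$$\sqrt{2L}\le\|(e^{iAt}-e^{iA_0t})Q\Pi\|_2+2\sqrt{2\rho_2}. \tag{8}$$

For $\lambda_1=0$, part (ii) finishes the proof.

For $\lambda_1>0$ we apply the lemma again, within the support of $A$. Let $E$ project on the doped modes with $\lambda_1<\omega_j<\lambda_2$, and let $Z'$ be the inclusion of its range. Take $H'=\lambda_2-\lambda_1-A_0$, and take $H_0'=\lambda_2-\lambda_1-A$ on the range of $E$. The hypothesis holds because $A_0\le A$. The eigenvalues are $\min(\nu_j,\lambda_2)-\lambda_1$ and $\omega_j-\lambda_1$, so the trace difference is now the window integral $D$. Parts (i) and (ii) give

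$$\|Z'-Q'\|_2^2\le2[\rho_1-\Delta N(\lambda_1)],\qquad \|(e^{iAt}-e^{iA_0t})E\|_2\le\sqrt{2aDt}+2\sqrt{2\rho_1}.$$

Let $E'$ project on the support of $H'_+$. Its range contains those of $Q\Pi$ and $Q'$, and its rank exceeds that of $E$ by $\Delta N(\lambda_1)$. Therefore

$$\|(1-E)E'\|_2^2=\Delta N(\lambda_1)+\|(1-E')E\|_2^2\le\Delta N(\lambda_1)+\|Z'-Q'\|_2^2\le2\rho_1 .$$

Splitting $E'=EE'+(1-E)E'$ bounds the first term of Eq. (8) by $\sqrt{2aDt}+4\sqrt{2\rho_1}$. This proves Eq. (6).

Suppose now that the shifts are of order $s\ll\lambda_2$ and that the density of states $g$ is smooth. The edge terms are then $O[gs\ln(\lambda_2/s)]$. They are negligible compared with the number of modes in any window much wider than $s\ln(\lambda_2/s)$. In this limit, at fixed $st$, the mean of $1-|F_j|$ is at most $at\,\Delta N/g$. For Lorentzian lines, $|F_j|=e^{-\Gamma t/2}$, we obtain

$$\Gamma\le2a\,\frac{\Delta N}{g}=1.449\,\frac{\Delta N}{g}, \tag{9}$$

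with each quantity averaged over the window. Multiple scattering and clustering cannot violate this bound.

The constant $a$ cannot be lowered. Take $m$ degenerate host modes, and lower the frequency of their equal-weight superposition by $s$. Then $|F_j|=|1-(1-e^{ist})/m|$, so $\sum_j(1-|F_j|)\to1-\cos st$ as $m\to\infty$. Here $D=s$. The edge terms vanish as $s\to0$, and Eq. (6) becomes an equality at $st=2.331$.

There is no converse. Lowering the host frequencies while keeping the eigenvectors produces a bump of any height with $|F_j|=1$. Thus no proportionality like that of Ref. 4 can hold for all the solids considered here.

### B. Decay and specific heat

Let $L_T$ be the average of $1-\mathrm{Re}\,e^{i\nu_jt}F_j$ over all host modes, with weights $k_Bc(\beta\nu_j)/C_0$. At every temperature and time,

$$\boxed{\;L_T(t)\le\Lambda(t)=\min\Big\{2\gamma t,\ \Big[\sqrt{a\gamma t}+\sqrt{2\epsilon\ln(1+2/\epsilon)}\Big]^2\Big\}\;} \tag{10}$$

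In particular, the mean amplitude cannot fall to one half before $t=1/4\gamma$. This statement involves no small parameter.

To prove Eq. (10), set $\lambda_1=0$ and integrate over $\lambda_2$ with the positive measure $-(k_B/C_0)\,dc(\beta\lambda_2)$. This turns $L$ into $L_T$. By Eq. (4), it turns $D$ into at most $\gamma$. Equation (7) then gives the first bound.

For the second, put $x_j=\beta\nu_j$ and $\sigma_j=\beta s_j$. The function $-c'(x_j+y)/c(x_j)$ is a probability density on $y>0$ and is bounded by 1. The contribution of mode $j$ to the integrated $\rho_2$ is therefore at most its weight times

$$\int_0^1\frac{\sigma_j\,dy}{\sigma_j+2y}=\frac{\sigma_j}{2}\ln\Big(1+\frac2{\sigma_j}\Big).$$

This is increasing and concave in $\sigma_j$, and Eq. (4) bounds the mean of $\sigma_j$ by $\epsilon$. By Jensen's inequality the integrated $\rho_2$ is at most $(\epsilon/2)\ln(1+2/\epsilon)$. Minkowski's inequality applied to Eq. (6) completes the proof.

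### C. Thermal conductivity

We use the Allen-Feldman form [17], with a background lifetime $\tau$ common to both solids:

$$k(\tau)=\frac{k_B}{3V}\sum_{j,l}\frac{c_j+c_l}{2}\,|\mathbf X_{jl}|^2\,\frac{\delta_{jl}^2\,\tau}{1+\delta_{jl}^2\tau^2}. \tag{11}$$

Here $V$ is the volume, $\mathbf X$ is the position matrix, $c_j=c(\beta\omega_j)$ and $\delta_{jl}=\omega_j-\omega_l$. The Wigner formula [18] replaces $(c_j+c_l)/2$ by $(\omega_j+\omega_l)(c_j/\omega_j+c_l/\omega_l)/4$. This is never smaller, so lower bounds on Eq. (11) also bound the Wigner conductivity.

Put $\phi(\omega)=c(\beta\omega)^{1/2}$ and $U=\phi(\Omega)e^{-i\Omega t}$. The spreading of thermal vibrations is measured by

$$M(t)=\sum_{\mu,\mu'}r_{\mu\mu'}^2|U_{\mu\mu'}|^2,$$

where $r_{\mu\mu'}$ is the distance between the atoms carrying coordinates $\mu$ and $\mu'$. Define $U_0$, $M_0$ and $k_0$ in the same way for the host.

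The normalized $|(U_0)_{\mu\mu'}|^2$ form a distribution of flight distances. Let $\zeta(t)$ be the standard deviation of $r^2$ in this distribution, divided by its mean. It depends only on the host. It tends to zero for ballistic flight at one speed and equals $\sqrt{2/3}$ for Gaussian diffusion.

For any host and any $0<\theta\le1$, we find

$$\frac{k}{k_0}\ge\frac{\theta^2}{1+\beta^2/(8\theta^2\tau^2)}\Big[1-\Lambda-\bar\zeta\sqrt{2\Lambda}-(1+\bar\zeta)\sqrt{5\epsilon}\Big]_+^2 . \tag{12}$$

Here $\Lambda=\Lambda(3\theta\tau)$, and $\bar\zeta$ is the root mean square of $\zeta(t)$ with weight $e^{-t/\theta\tau}M_0(t)$. The proof has three steps. In the first two, Hilbert-Schmidt inner products are divided by $C_0/k_B$, so that $\|U_0\|_2=1$.

*Comparing propagators.* The product formula $\phi=\prod_{m\ge1}[1+(\beta\omega/2\pi m)^2]^{-1}$ shows that $\phi$ is convex and decreasing in $\omega^2$. Since $Z^T\Omega^2Z\le\Omega_0^2$, Jensen's inequality gives $(Z^T\phi(\Omega)Z)_{jj}\ge\phi(\nu_j)$. With $\phi_0=\phi(\Omega_0)$, it follows that

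$$d_1^2:=\|\phi(\Omega)-Z\phi_0Z^T\|_2^2\le\Delta C/C_0 .$$

By Eq. (5), both $\|(Z-R^T)\phi_0\|_2$ and $\|(RZ-1)\phi_0\|_2$ are at most $d_2=(2\Delta S/C_0)^{1/2}$. Note that $d_1+2d_2\le\sqrt{5\epsilon}$.

Put $\tilde U=RUR^T$ and $U_1=Re^{-i\Omega t}Z\phi_0$. These bounds give

$$\|\tilde U-U_1\|_2\le d_1+d_2,\quad \|U_1-U_0\|_2\le\sqrt{2L_T}+d_2,\quad \mathrm{Re}\langle U_0,U_1\rangle\ge1-L_T-d_2 .$$

Hence $\|\tilde U-U_0\|_2\le\sqrt{2L_T}+\sqrt{5\epsilon}$ and $\mathrm{Re}\langle U_0,\tilde U\rangle\ge1-L_T-\sqrt{5\epsilon}$.

*Comparing spreads.* Let $b$ be the host mean of $r^2$, and let $r^2$ act entrywise. Since $(r^2-b)U_0$ is orthogonal to $U_0$,

$$\langle r^2U_0,\tilde U\rangle=b\langle U_0,\tilde U\rangle+\langle(r^2-b)U_0,\tilde U-U_0\rangle .$$

Because $|\tilde U_{\mu\mu'}|\le|U_{\mu\mu'}|$, the Cauchy-Schwarz inequality bounds the modulus of the left side by $b\sqrt{M/M_0}$. Also $\|(r^2-b)U_0\|_2=b\zeta$. Thus

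$$\sqrt{M/M_0}\ge1-L_T-\zeta\sqrt{2L_T}-(1+\zeta)\sqrt{5\epsilon}. \tag{13}$$

This bound is independent of any formula for $k$.

*Integrating over time.* In the eigenbasis, with $\phi_j=\phi(\omega_j)$,

$$M=\sum_{j,l}|\mathbf X_{jl}|^2\big[(\phi_j-\phi_l)^2+2\phi_j\phi_l(1-\cos\delta_{jl}t)\big].$$

Therefore

$$J(\tau):=\frac{k_B}{6V\tau^2}\int_0^\infty\! e^{-t/\tau}M\,dt=k(\tau)+\frac{k_B}{3V}\sum_{j,l}\frac{|\mathbf X_{jl}|^2(\phi_j-\phi_l)^2}{2\tau(1+\delta_{jl}^2\tau^2)} .$$

From $|d\ln\phi/d\omega|\le\beta/2$ we get $(\phi_j-\phi_l)^2\le(c_j+c_l)\beta^2\delta_{jl}^2/8$. Hence $k\le J\le(1+\beta^2/8\tau^2)k$.

With the weight $e^{-t/\theta\tau}M_0(t)$, each term of $M_0$ has mean time at most $3\theta\tau$. Average Eq. (13) with this weight, using the concavity of $\Lambda(t)$ and the Cauchy-Schwarz inequality. This shows that $J(\theta\tau)/J_0(\theta\tau)$ is at least the squared bracket in Eq. (12). Finally, Eq. (11) gives $k(\tau)\ge\theta k(\theta\tau)$ and $k_0(\theta\tau)\ge\theta k_0(\tau)$ term by term. Combining these inequalities proves Eq. (12).

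For a Debye host with one sound speed $v$, $\bar\zeta=O(\beta/\theta\tau)$. Let $\epsilon\to0$ and $\beta/\tau\to0$ at fixed $\gamma\tau$. The right side of Eq. (12) tends to $\theta^2(1-3a\gamma\tau\theta)_+^2$. Choosing $\theta=\min\{1,1/(6a\gamma\tau)\}$ gives

$$k\ge\frac{k_0}{(1+12a\,\gamma\tau)^2}. \tag{14}$$

In this limit, dopants that hold $k$ at or below $k_0(T_1)$ up to a temperature $T_2$ must supply

$$\epsilon(T_2)\ge\frac{\hbar}{12a\,k_BT_2\,\tau}\left[\sqrt{\frac{k_0(T_2)}{k_0(T_1)}}-1\right].$$

A plateau produced by such doping therefore requires a minimum excess. The inequality fixes the amount of this excess, not its shape.

The exponent 2 in Eq. (14) is optimal. Take a scalar simple-cubic lattice at low temperature and cut its bonds to form cubes of side $d\gg v\beta$. Give both solids an on-site frequency $v/d$ for stability. The cube modes have wave vectors on a grid of spacing $\pi/d$, so the shifts are at most $\sqrt3\pi v/d$ and $\gamma=O(v/d)$. Confinement to a cube gives $\sum_{l\ne j}|\mathbf X_{jl}|^2\le3d^2/4$, and hence $k\le Cd^2/(4V\tau)$. Since $k_0\simeq C_0v^2\tau/3V$, we obtain $k/k_0=O[(\gamma\tau)^{-2}]$.

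Equation (11) presumes a uniform temperature gradient. Equations (12) and (14) therefore do not bound the conductance of a sample blocked by a crack.

### D. Rare-earth doped amorphous silicon

The Einstein fit of Ref. 7 for $a$-Y$_9$Si$_{91}$ gives $\Delta C\approx C_D$ at 10 K and $\Delta C\approx1.5\,C_D$ at 20 K, where $C_D$ is the Debye value. Thus $\epsilon$ is of order one, and Eq. (10) permits decay within a picosecond. The exact bounds do not restrict these films, whose excess is far larger than their scattering requires.

A tighter test is possible if the scatterers are assumed to be identical and independent, with number density $n$. What follows is an estimate within kinetic theory, not a theorem.

Each scatterer has phase shifts $\eta_l\ge0$ with $\sum_l\eta_l=\pi\Delta N/nV$ [9]. Its transition matrix $\mathsf t$ has eigenvalues $e^{i\eta_l}\sin\eta_l$. In a Debye host, the variational upper bound on the transport rate [19] is

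$$\frac{nV}{\pi gv^2}\|[\mathsf t,\mathbf v]\|_2^2=\frac{nV}{\pi gv^2}\sum_{l,m}\sin^2(\eta_l-\eta_m)|\mathbf v_{lm}|^2\le\frac{2nV}{\pi g}\sum_l\eta_l^2\le\frac{2\pi\,\Delta N^2}{nVg}.$$

Write $\Delta N=\alpha g\omega/3$, so that $\alpha$ is the excess relative to the Debye count. The mean free path reported for $a$-Si below 15 K makes $k_0$ nearly linear in $T$. We therefore take the host spectral conductivity $\kappa_0=gv^2\tau(\omega)/3V$ to be constant. Then

$$\frac k{k_0}\ge\frac3{\pi^2}\int_0^\infty\frac{c(x)\,dx}{1+x^2/x_c^2},\qquad x_c^2=\frac{3nv^2\beta^2}{2\pi\alpha^2\kappa_0}.$$

We use $\alpha=1.5$, $v=4.4$ km/s and $k_0(10\,{\rm K})\approx0.1$ W/m K, which gives $\kappa_0\approx1.7\times10^9$ m$^{-1}$. Individual dopants have $n\approx5\times10^{27}$ m$^{-3}$, so $x_c\approx9$ at 3 K. They can lower $k$ there by only about 10%.

The reported reduction is about threefold at 10 K, and the reported mean free path exponents imply that it grows on cooling. A threefold reduction at 3 K requires $x_c\lesssim0.9$, or $n^{-1/3}\gtrsim3$ nm. This matches the 3–4 nm columns seen by electron microscopy. It suggests that the microstructure accounts for nearly all the suppression at the lowest temperatures, rather than only changing its temperature dependence.

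## IV. Conclusions

In summary, the excess modes of a harmonic solid made heavier or softer limit how fast its vibrations can be scattered. Equations (6), (10) and (12) are exact for any host, any dopant concentration and any arrangement. The linewidth constant in Eq. (9) and the exponent in Eq. (14) are optimal. A bump without a plateau, as found in rare-earth doped $a$-Si, is allowed, but such dopants cannot produce scattering without a minimum excess specific heat and entropy. Calorimetry and linewidth measurements on the same samples could test Eq. (10) with no adjustable parameter. A violation would show that the dopants act anharmonically, stiffen part of the network, or otherwise change its structure.
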